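\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}
\renewcommand{\o}{\omega}
\renewcommand{\O}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Sym}{\Rb^{2\times2}_{\rm sym}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Neumann sieve problem for elastic plates]{The Neumann sieve problem for elastic plates: bending, slip and effective plasticity}
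\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive from three-dimensional nonlinear elasticity the bending theory of a bilayer whose layers, of thickness $\d$, are joined only through $\e$-periodically distributed discs of radius $r$. For $\d\ll\e\ll\sqrt\d$ and at the critical size $r\sim\d\e^2$, the $\Gamma$-limit is the sum of the Kirchhoff energies of the layers, a capacitary interfacial energy, and a term with \emph{linear} growth in the symmetrized gradient of the slip. Although the material is purely elastic, the limit is therefore a model of Hencky perfect plasticity, posed in $BD$. Its yield set is explicit, and the plastic strain is produced by microscopic buckling of the layers. We also identify the regimes in which the bilayer bends as a single plate or as two freely sliding plates.
\end{abstract}

{\small
\noindent\textsc{Keywords}: $\Gamma$-convergence, sieve problem, nonlinear plate theory, nonlinear capacity, wrinkling, perfect plasticity.

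\noindent{\it Mathematics Subject Classification:} 49J45, 74K20, 74B20, 74Q05, 74G65.}

\section{Introduction}

Thin structures are often made of several sheets held together by spot welds, rivets or dots of glue. Their stiffness depends on how well these connections prevent sliding: two identical sheets are four times stiffer in bending when glued everywhere than when free to slide. Engineers interpolate between the two cases by the partial interaction theory of Newmark, Siess and Viest \cite{NSV} (see also \cite{QY}), in which the energy is quadratic in the slip and in its gradient.

In the variational theory of debonding of Bhattacharya, Fonseca and Francfort \cite{BFF} the energy of the interface is part of the data. Ansini, Babadjian and Zeppieri \cite{ABZ}, following Ansini \cite{Ans}, proposed to derive it from the elasticity of the layers alone. They joined two films of thickness $\d$ through balls of radius $r$ and period $\e$, and obtained in the limit two membranes coupled by a nonlinear capacity of their relative displacement. Their analysis concerns the membrane scaling and energies of growth $p<n-1$ in dimension $n$. As they point out, it leaves out the basic case $n=3$, $p=2$.

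Related work includes Dirichlet perforations at the critical exponent \cite{Sig}, arbitrary sieves in a fixed domain \cite{DFZ}, and random sieves in thin domains for the Poisson equation \cite{Bas}. None of these problems involves bending. On the other side, bending theories have been derived from nonlinear elasticity for a single plate by Friesecke, James and M\"uller \cite{FJM1,FJM2}, and for perfectly bonded multilayers in \cite{Sch,dBS}. Conti, Dondl and Orlik \cite{CDO} proved scaling bounds for a two-dimensional model of paperboard whose layers delaminate and buckle under bending. We know of no derivation of a nonlinear bending theory for plates joined through a sieve.

\medskip
We provide such a derivation here. Let $\o\subset\Rb^2$ and consider the body
\[
\O^\d_{\e,r}=\big(\o\times(0,\d)\big)\cup\big(\o\times(-\d,0)\big)\cup\big(\o_{\e,r}\times\{0\}\big),\qquad
\o_{\e,r}=\o\cap\bigcup_{i\in\Zb^2}B^2_r(i\e),
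\]
with the energy
\begin{equation}\label{energy}
\frac1{\d^3}\int_{\O^\d_{\e,r}}W(Du)\,dx ,
\end{equation}
where $W$ is frame indifferent and comparable with $\dist^2(\cdot,SO(3))$. The decisive parameter is $R=\lim r/(\d\e^2)$, which is the ratio $R^{(0)}$ of \cite{ABZ} for $n=3$, $p=2$.

Suppose that $\d\ll\e\ll\sqrt\d$ and $0<R<+\infty$. Along sequences with bounded energy both layers converge to the same isometric immersion $y$, with second fundamental form $\II$. The jump of $u$ across the sieve, divided by $\d$, converges to a field $z$ with tangential part $s$ (the \emph{slip}) and normal part $d$ (the \emph{opening}). Our main result, Theorem \ref{main}, is that \eqref{energy} $\Gamma$-converges to
\begin{equation}\label{limit}
\F^{(R)}(y,z)=\frac16\int_\o Q(\II)\,dx_\alpha+k\int_\o|z|^2\,dx_\alpha+\int_\o f\big(Es-(1+d)\II\big).
\end{equation}
Here $Q$ is the quadratic form of plane stress elasticity, $k$ is $R$ times the nonlinear capacity of a disc, and $Es$ is the symmetrized gradient of $s$.

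One would expect $f=\frac12Q$, which gives a geometrically nonlinear version of the partial interaction theory. This is false. We find
\[
f(P)=\min_T\Big\{\tfrac12Q(P-T)+\sup_{S\in\mathcal K}S:T\Big\},\qquad
\mathcal K=\Big\{S:\ |S\xi\cdot\xi|^2\le\tfrac{2k}3\,Q(\xi\otimes\xi)\ \ \forall\xi\in\Rb^2\Big\}.
\]
This is the energy density of a Hencky perfectly plastic material with yield set $\mathcal K$. It grows linearly, so $s$ is only a function of bounded deformation and may jump. The result persists under a condition that prevents the layers from penetrating each other, which adds the constraint $d\ge0$.

Together with Theorem \ref{other}, this gives three regimes.

\smallskip
(1) If $\d\ll\e\ll\sqrt\d$ and $R\in(0,+\infty)$, the welds act as a bed of springs. A mismatch between the lengths of the layers is stored elastically only up to a threshold. Beyond it, the layers absorb the mismatch by forming corrugations on a vanishing fraction of $\o$, at a cost proportional to the absorbed length.

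\smallskip
(2) If $\d\ll\e\ll\sqrt\d$ and $R=+\infty$, the threshold is infinite. The limit is $\frac23\int Q(\II)$, the energy of one plate of thickness $2\d$.

\smallskip
(3) If $R=0$, the threshold vanishes and the limit is $\frac16\int Q(\II)$, the energy of two sliding plates. The same holds if $\e\gg\sqrt\d$ and $r\ll\e$, \emph{however large $R$ is}, because the layers can then buckle between the welds.

\smallskip
The lower bound rests on an identity which exhibits the plastic strain as the defect in the weak limit of the product of jump and curvature. We estimate this defect by Tartar's Fourier argument \cite{Tar}. The main difficulty is the upper bound. The limit surface is curved, and a corrugated sheet strongly resists bending along its crests, so one might expect the yield set to depend on $\II$. We show that it does not, by carrying the corrugations around the curved surface through pairs of curved folds that keep the two layers ordered.

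This construction uses Pogorelov's mirror reflection \cite{Pog} and a length-preserving smoothing of folds in the spirit of Conti and Maggi \cite{CM}. Hor\'ak, Lord and Peletier \cite{HLP} used the Yoshimura pattern in a related way, to shorten a single cylinder cheaply. An energy linear in a defect measure, and the space $BD$, also occur in Tobasco's theory \cite{Tob} of a shallow shell floating on a liquid. In that work the wrinkling energy is the leading term, whereas here it competes with stretching and with finite bending.

\medskip
Section \ref{s:not} fixes the notation and Section \ref{s:main} states the results. Section \ref{s:prel} contains the estimates for a single layer, and Section \ref{s:close} those near the connecting zones. The corrugations are built in Section \ref{s:corr}. The two theorems are proved in Section \ref{s:proof}.

\section{Notation}\label{s:not}

We write $x=(x_\alpha,x_3)\in\Rb^2\times\Rb$. A $3\times3$ matrix $F$ has columns $F_1,F_2,F_3$, and $\overline F=(F_1|F_2)$. We identify $2\times2$ matrices with upper left blocks of $3\times3$ matrices. Discs are denoted by $B^2_\rho(a)$ and balls of $\Rb^3$ by $B_\rho(a)$; the centre is omitted when it is $0$, and $B^\pm_\rho=B_\rho\cap\{\pm x_3>0\}$. The mean of a periodic function is $\av{\cdot}$. Constants $C$ may change from line to line.

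The set $\o\subset\Rb^2$ is open, bounded and convex, with piecewise $C^1$ boundary. Let $\d_j,\e_j,r_j$ be positive sequences tending to $0$, with $r_j<\e_j/2$. We put $x_i=i\e_j$ for $i\in\Zb^2$, $\o_j=\o_{\e_j,r_j}$ and $\O_j=\O^{\d_j}_{\e_j,r_j}$. If $u$ is of class $H^1$ in each layer, its jump is $[u]=u(\cdot,0^+)-u(\cdot,0^-)$. Thus $u\in H^1(\O_j;\Rb^3)$ if and only if $[u]=0$ a.e.\ on $\o_j$.

We set
\[
\Iso=\{y\in H^2(\o;\Rb^3):Dy^TDy=I\}.
\]
For $y\in\Iso$ let $n=D_1y\wedge D_2y$ and $\II=n\cdot D^2y$. Then $D^2y=n\,\II$, $Dy^TDn=-\II$ and $\det\II=0$. Given also $z\in L^2(\o;\Rb^3)$, we put $s=Dy^Tz$ and $d=z\cdot n$. The space $BD(\o)$ consists of the $s\in L^1(\o;\Rb^2)$ such that $Es=\sym Ds$ is a finite measure; see \cite{Tem}.

\section{Statements of the main results}\label{s:main}

We assume that $W:\Rb^{3\times3}\to[0,+\infty)$ is continuous and that
\begin{itemize}
\item[(W1)] $W(UF)=W(F)$ for all $U\in SO(3)$;
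\item[(W2)] $c_1\dist^2(F,SO(3))\le W(F)\le c_2\dist^2(F,SO(3))$, with $c_1>0$;
\item[(W3)] $W(I+G)=Q_3(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q_3$;
\item[(W4)] $g(F):=\lim_{\tau\to+\infty}\tau^{-2}W(\tau F)$ exists, uniformly for $|F|=1$.
\end{itemize}
The form $Q_3$ depends only on $\sym G$. For $A\in\Sym$ let
\[
Q(A):=\min_{b\in\Rb^3}Q_3(A+b\otimes e_3).
\]
This is a positive definite quadratic form, and the minimizer $b=\mathcal LA$ is linear in $A$. If $A=(A^1,A^2,A^3)$ is a triple of matrices, such as the Hessian of an $\Rb^3$-valued map, we set $Q(A)=\sum_iQ(A^i)$.

Let $\mathcal C=\{(x_\alpha,0):|x_\alpha|\ge1\}$. We call $\zeta$ \emph{admissible for} $a\in\Rb^3$ if $\zeta\in H^1(B_N\setminus\mathcal C;\Rb^3)$ for all $N$ and, outside some ball, $\zeta=a$ for $x_3>0$ and $\zeta=0$ for $x_3<0$. The function $g$ is frame indifferent and positively $2$-homogeneous, with $c_1|F|^2\le g(F)\le c_2|F|^2$. Hence there is $c_W>0$ such that
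\begin{equation}\label{cap}
\inf\Big\{\int_{\Rb^3\setminus\mathcal C}g(D\zeta)\,dx:\ \zeta\text{ admissible for }a\Big\}=c_W|a|^2 .
\end{equation}
This is the analogue of the density $\varphi^{(0)}$ of \cite{ABZ}.

Given $k>0$, we define
\[
\sigma(\xi):=\sqrt{\tfrac{2k}3Q(\xi\otimes\xi)},\qquad
\mathcal K:=\{S\in\Sym:\ |S\xi\cdot\xi|\le\sigma(\xi)\text{ for all }\xi\in\Rb^2\}.
\]
The set $\mathcal K$ is the polar of $\{\pm\xi\otimes\xi/\sigma(\xi):|\xi|=1\}$. Its support function is therefore
\begin{equation}\label{finf}
f^\infty(T):=\sup_{S\in\mathcal K}S:T=\min\Big\{\sum_l|\tau_l|\,\sigma(\xi_l):\ T=\sum_l\tau_l\,\xi_l\otimes\xi_l,\ |\xi_l|=1\Big\},
\end{equation}
where the sums are finite. We set
\begin{equation}\label{f}
f(P):=\min_{T\in\Sym}\Big\{\tfrac12Q(P-T)+f^\infty(T)\Big\}.
\end{equation}
This function is convex, even and Lipschitz, and $f^\infty$ is its recession function. For a finite measure $P=P^a\,dx_\alpha+P^s$ with singular part $P^s$ we write
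\[
\int_\o f(P)=\int_\o f(P^a)\,dx_\alpha+\int_\o f^\infty\Big(\frac{dP^s}{d|P^s|}\Big)\,d|P^s| .
\]
For $R\in(0,+\infty)$ we take $k=c_WR$. We define $\F^{(R)}(y,z)$ by \eqref{limit} if $y\in\Iso$, $z\in L^2(\o;\Rb^3)$ and $s\in BD(\o)$, and by $+\infty$ otherwise. Finally,
\[
\F_j(u):=\frac1{\d_j^3}\int_{\O_j}W(Du)\,dx,\qquad u\in H^1(\O_j;\Rb^3).
\]

\begin{defi}\label{conv}
Let $u_j\in H^1(\O_j;\Rb^3)$ and $\hat u_j(x)=u_j(x_\alpha,\d_jx_3)$. We write $u_j\to y$ if $\hat u_j\to y$ in $L^2(\o\times(-1,1);\Rb^3)$, with $y$ independent of $x_3$. We write $u_j\to(y,z)$ if, in addition, $[u_j]/\d_j\rightharpoonup z$ weakly in $L^2(\o';\Rb^3)$ for every $\o'\Subset\o$.
\end{defi}

Let $\lambda_j=\d_j\e_j$. We call the balls $B_{\lambda_j}(x_i,0)$ the \emph{cores}. We express non-interpenetration of the layers by asking that the jump have a nonnegative component along the mean transverse fibre, outside the cores:
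\begin{equation}\label{nonint}
[u]\cdot\frac1{2\d_j}\int_{-\d_j}^{\d_j}D_3u\,dx_3\ge0\qquad\text{a.e. in }\o\setminus\bigcup_iB^2_{\lambda_j}(x_i).
\end{equation}
Here $D_3u$ is computed in each layer separately.

\begin{thm}[$\Gamma$-convergence at the critical size]\label{main}
Assume that
\begin{equation}\label{regime}
\frac{\d_j}{\e_j}\to0,\qquad\frac{\e_j^2}{\d_j}\to0,\qquad\frac{r_j}{\d_j\e_j^2}\to R\in(0,+\infty).
\end{equation}
\begin{itemize}
\item[(i)] If $\sup_j\F_j(u_j)<+\infty$ then, up to a subsequence and to the addition of constants, $u_j\to(y,z)$ for some $(y,z)$ with $\F^{(R)}(y,z)<+\infty$.
\item[(ii)] The functionals $\F_j$ $\Gamma$-converge to $\F^{(R)}$ with respect to the convergence $u_j\to(y,z)$.
\item[(iii)] Their restrictions to the maps satisfying \eqref{nonint} $\Gamma$-converge to the restriction of $\F^{(R)}$ to $\{d\ge0\text{ a.e.}\}$.
\end{itemize}
\end{thm}

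\begin{thm}[The other regimes]\label{other}
With respect to the convergence $u_j\to y$, the $\Gamma$-limit of $(\F_j)$ is $+\infty$ outside $\Iso$, and on $\Iso$ it equals
\begin{itemize}
\item[(i)] $\frac23\int_\o Q(\II)\,dx_\alpha$, if $\d_j\ll\e_j\ll\sqrt{\d_j}$ and $r_j\gg\d_j\e_j^2$;
\item[(ii)] $\frac16\int_\o Q(\II)\,dx_\alpha$, if $r_j\ll\d_j\e_j^2$;
\item[(iii)] $\frac16\int_\o Q(\II)\,dx_\alpha$, if $\e_j\gg\sqrt{\d_j}$ and $r_j\ll\e_j$. More generally, this holds for arbitrary open contact sets $\o_j\subset\o$ such that the area of $\{x_\alpha\in\o:\dist(x_\alpha,\o_j)<\sqrt{\d_j}\}$ tends to $0$.
\end{itemize}
\end{thm}

\begin{rmk}
For $W=\dist^2(\cdot,SO(3))$ we have $Q(A)=|A|^2$ and $g(F)=|F|^2$. The Newtonian capacity of the unit disc is $8$, so $c_W=2$. Then $\mathcal K$ is the set of stresses whose eigenvalues have modulus at most $\sqrt{4R/3}$. This is a maximum principal stress criterion.
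\end{rmk}

\begin{rmk}[The moment--curvature law]
By \eqref{finf}, $f^\infty(T)\ge\sqrt{2kQ(T)/3}$, with equality if $T$ has rank one. Since $\det\II=0$, the density of $\F^{(R)}(y,0)$ is
\[
\tfrac23Q(\II)\quad\text{if }Q(\II)\le\tfrac{2k}3,\qquad\quad
\tfrac16Q(\II)+\sqrt{\tfrac{2k}3Q(\II)}-\tfrac k3\quad\text{otherwise}.
\]
So the tangent stiffness drops by a factor four at a critical curvature. If $\II$ is constant, Jensen's inequality shows that $z=0$ is optimal among the fields with $d\ge0$ and $s=0$ near $\partial\o$.
\end{rmk}

\section{Preliminary results}\label{s:prel}

\subsection{Known results on plates}

We use the following three facts. In (A) and (B), $u_j$ is defined on one layer, the integral of $\d_j^{-3}W(Du_j)$ over the layer is bounded, and the layer carries the measure $\d_j^{-1}dx$.

\begin{itemize}
\item[(A)] \cite[Theorem 6]{FJM2}. There are measurable maps $U_j:\o\to SO(3)$, and maps $V_j$ bounded in $H^1\cap L^\infty(\o;\Rb^{3\times3})$, such that $\|Du_j-U_j\|_{L^2}+\|U_j-V_j\|_{L^2}\le C\d_j$.
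\item[(B)] \cite[Theorems 4.1 and 6.1]{FJM1}. If moreover $\hat u_j\to y$ in $L^2$, then $y\in\Iso$ and $\liminf_j\d_j^{-3}\int W(Du_j)\,dx\ge\frac1{12}\int_\o Q(\II)\,dx_\alpha$.
\item[(C)] \cite{Hor}, see also \cite{Pak}. The set $\Iso\cap C^\infty(\overline\o;\Rb^3)$ is dense in $\Iso$ for the norm of $H^2$.
\end{itemize}

\subsection{A lower bound for one layer}

In the rest of this section, in Section \ref{s:close} and in Section \ref{ss:liminf} we assume \eqref{regime}, and $(u_j)$ is a sequence with $\sup_j\F_j(u_j)<+\infty$. We often drop the index $j$, and also the sign $\pm$ of the layer. On each layer we use the variable $t=x_3/\d\mp\frac12\in(-\frac12,\frac12)$.

The symbol $O_q(\tau)$ denotes a sequence of functions whose $L^q$ norm over $\o'$ is $O(\tau)$ for every $\o'\Subset\o$, and similarly for $o_q(\tau)$. For functions defined on a layer, the norm is taken with respect to $dx_\alpha\,dt$.

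With $U,V$ as in (A), the strain $G:=\d^{-1}(U^TDu-I)$ is bounded in $L^2$. Let $\check G$ be the symmetric part of its upper left $2\times2$ block, and put
\[
Y:=\int u\,dt,\qquad\Sigma:=\int\check G\,dt,\qquad\Pi:=12\int t\,\check G\,dt .
\]
Note that $DY=\overline V+O_2(\d)$.

Fix an even, smooth, nonnegative mollifier $\varrho$ supported in $B^2_1$, and write $v_\tau$ for the convolution of $v$ with $\tau^{-2}\varrho(\cdot/\tau)$. Let $\tau\in\{\d,\e\}$, and let $v$ satisfy $Dv=\overline V+O_2(\d)$. Since $V$ is bounded in $H^1$, we have $Dv(\cdot+w)-Dv=O_2(\tau)$ uniformly for $|w|\le\tau$. As $\varrho$ is even, it follows that
\begin{equation}\label{moll}
D^2v_\tau=O_2(1),\qquad Dv-Dv_\tau=O_2(\tau),\qquad v-v_\tau=O_2(\tau^2).
\end{equation}

The next lemma bounds the energy from below by quantities that retain all oscillations on scales larger than $\e$, and in particular on the scale $\sqrt\d$.

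\begin{lemma}\label{layer}
For each layer,
\begin{equation}\label{metric}
\frac1{2\d}\big(DY_\e^TDY_\e-I\big)=\Sigma_\e+o_1(1).
\end{equation}
Moreover, if $\O'$ is the part of the layer outside the cores and $\o'\Subset\o$, then
\begin{equation}\label{layerbound}
\frac1{\d^3}\int_{\O'}W(Du)\,dx\ge\int_{\o'}\Big(Q(\Sigma_\e)+\frac1{12}Q(D^2Y_\e)\Big)dx_\alpha-o(1).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: The metric.} From $DY=\overline U+\d\,U\int\overline G\,dt$ we get $DY^TDY=I+2\d\Sigma+O_1(\d^2)$. The difference $(DY^TDY)_\e-DY_\e^TDY_\e$ at $x_\alpha$ is an average over $|w|\le\e$ of
\[
\big(DY(x_\alpha-w)-DY_\e(x_\alpha)\big)^T\big(DY(x_\alpha-w)-DY_\e(x_\alpha)\big).
\]
It is therefore $O_1(\e^2)$. Since $\e^2\ll\d$, this proves \eqref{metric}.

\smallskip
{\bf Step 2: The curvature.} We claim that
\begin{equation}\label{curv}
D^2Y_\e=-(U_3\Pi)_\e+o_2(1).
\end{equation}
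For locally integrable functions write $v\simeq v'$ if $v-v'=\operatorname{div}O_2(\d)+O_1(\d)$. In this case $v_\e-v'_\e=O_2(\d/\e)=o_2(1)$. The relation is preserved under multiplication by a sequence $a$ bounded in $H^1\cap L^\infty$, because $a\operatorname{div}F=\operatorname{div}(aF)-F\cdot Da$.

Let $b:=12\d^{-1}\int t\,u\,dt$. An integration by parts gives
\[
b=6\int\Big(\frac14-t^2\Big)D_3u\,dt=V_3+O_2(\d).
\]
On the other hand $Db=12\,U\int t\,\overline G\,dt$. Hence $Db=O_2(1)$ and $\Pi=\sym(\overline U^TDb)$.

Put $\Gamma_{\alpha il}=D_\alpha V_i\cdot V_l$, with Greek indices in $\{1,2\}$ and Latin ones in $\{1,2,3\}$. Since $V^TV=I+O_2(\d)$, we have $\Gamma_{\alpha il}\simeq-\Gamma_{\alpha li}$. Since $\overline V=DY+O_2(\d)$, we have $\Gamma_{\alpha\beta l}\simeq\Gamma_{\beta\alpha l}$. These two symmetries give $\Gamma_{\alpha\beta\gamma}\simeq0$. They also give
\[
\Gamma_{\alpha\beta3}\simeq-\tfrac12(\Gamma_{\alpha3\beta}+\Gamma_{\beta3\alpha})\simeq-\tfrac12(D_\alpha b\cdot V_\beta+D_\beta b\cdot V_\alpha)\simeq-\Pi_{\alpha\beta}.
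\]
As $VV^T=I+O_2(\d)$, we conclude that
\[
D_\alpha V_\beta\simeq\sum_l\Gamma_{\alpha\beta l}V_l\simeq-\Pi_{\alpha\beta}U_3 .
\]
Together with $D^2Y_\e=(D\overline V)_\e+O_2(\d/\e)$, this proves \eqref{curv}.

\smallskip
{\bf Step 3: The energy.} Let $\theta=\sqrt{\d/\e}\to0$, and let $\chi$ be the characteristic function of $\O'\cap\{\d|G|\le\theta\}$. Define $\Sigma',\Pi'$ as $\Sigma,\Pi$, with $\chi\check G$ in place of $\check G$. By (W1), (W3) and the orthogonality of $1$ and $t$,
\[
\frac1{\d^3}\int_{\O'}W(Du)\,dx\ge\int_\o\int Q(\chi\check G)\,dt\,dx_\alpha-o(1)\ge\int_\o\Big(Q(\Sigma')+\frac1{12}Q(\Pi')\Big)dx_\alpha-o(1).
\]
We have $Q(\Pi')=Q(U_3\Pi')$ because $|U_3|=1$. By Jensen's inequality the last integral is at least
\[
\int_{\o'}\Big(Q(\Sigma'_\e)+\frac1{12}Q\big((U_3\Pi')_\e\big)\Big)dx_\alpha .
\]
In view of \eqref{curv}, it remains to show that $\big(\int(1-\chi)|G|\,dt\big)_\e=o_2(1)$.

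The part of $|G|$ supported in $\{\d|G|>\theta\}$ has $L^1$ norm at most $C\d/\theta$. After mollification its $L^2$ norm is at most $C\d/(\theta\e)=C\theta$. Next, the cores occupy a fraction at most $C\lambda^3/(\d\e^2)=o(1)$ of any vertical cylinder of radius $\e$ in the layer. By the Cauchy--Schwarz inequality, the square of their mollified contribution is at most $o(1)\big(\int|G|^2dt\big)_\e$, which is $o_1(1)$.
\end{proof}

\section{The energy near the connecting zones}\label{s:close}

We first remove the condition at infinity from \eqref{cap}, by the slicing argument used in the joining lemmas of \cite{AB,ABZ}.

\begin{lemma}\label{free}
For every $\eta>0$ and all large $N$ the following holds. If $\zeta\in H^1(B_N\setminus\mathcal C;\Rb^3)$ has averages $a^\pm$ on $B_N^\pm$, then
\[
c_W|a^+-a^-|^2\le(1+\eta)\int_{B_N\setminus\mathcal C}g(D\zeta)\,dx .
\]
\end{lemma}

\begin{proof}
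Let $J$ denote the integral on the right. Fix an integer $m$ and let $N\ge2^{m+1}$. One of the shells $B_{2^{1-l}N}\setminus B_{2^{-l}N}$, $1\le l\le m$, carries at most $J/m$ of this integral. Let $\tilde a^\pm$ be the averages of $\zeta$ on its two halves. Interpolate between $\zeta$ and $\tilde a^\pm$ across the shell by a cut-off function, and subtract $\tilde a^-$. The result is admissible for $\tilde a^+-\tilde a^-$, and the Poincar\'e inequality on the half shells gives
\[
c_W|\tilde a^+-\tilde a^-|^2\le(1+C/m)J .
\]
The Poincar\'e inequality on $B_N^\pm$ gives $|\tilde a^\pm-a^\pm|^2\le C_mJ/N$. It suffices to take first $m$ and then $N$ large.
\end{proof}

\begin{proposition}\label{weld}
Let $z_j:=[u_j]/\d_j$, and let $\O''$ be the part of $\O_j$ inside the cores. For every $\o'\Subset\o$,
\begin{equation}\label{weldbound}
k\int_{\o'}|z_j|^2dx_\alpha\le\frac1{\d^3}\int_{\O''}W(Du)\,dx+o(1).
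\end{equation}
Moreover,
\begin{equation}\label{Zz}
\frac{Y^+_\e-Y^-_\e}\d=z_j+\frac{V_3^++V_3^-}2+o_2(1).
\end{equation}
\end{proposition}

\begin{proof}
Put $\tilde Y^\pm=Y^\pm\mp\frac\d2V_3^\pm$. Integrating $D_3u=V_3^\pm+O_2(\d)$ in $x_3$, we find
\[
u(\cdot,0^\pm)=\tilde Y^\pm+O_2(\d^2),\qquad u=\tilde Y^\pm+x_3V_3^\pm+O_2(\d^2).
\]
The first relation gives \eqref{Zz}, since $Y^\pm-Y^\pm_\e=O_2(\e^2)=o_2(\d)$ by \eqref{moll}.

Now apply \eqref{moll} to $\tilde Y^\pm$ with $\tau=\d$. On each layer we obtain
\begin{equation}\label{dec}
u=\tilde Y^\pm_\d+x_3V_3^\pm+v,\qquad v=O_2(\d^2),\quad Dv=O_2(\d).
\end{equation}
The function $\zeta:=(\tilde Y^+_\d-\tilde Y^-_\d)/\d$ satisfies $\zeta=z_j+O_2(\d)$ and $D^2\zeta=O_2(1/\d)$.

Fix $\o'\Subset\o''\Subset\o$. All sums below run over the $i$ with $x_i\in\o''$. Let $a_i^\pm$ be the averages of $u$ on the two halves of the $i$-th core, and let $z^i=(a_i^+-a_i^-)/\d$. We claim that
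\begin{equation}\label{sample}
\e^2\sum_i|z^i-\zeta(x_i)|^2\to0 .
\end{equation}
We estimate the contributions of the three terms in \eqref{dec}.

Each half core lies in a cube of side $\d$ contained in its layer, and these cubes are disjoint. By the embedding $H^1\subset L^6$, the square of the average of $v$ on the half core is at most $C\lambda^{-1}$ times the integral of $|Dv|^2+\d^{-2}|v|^2$ over the cube. These integrals add up to at most $C\d^3$. So $v$ contributes at most $C\e^2\d/\lambda=C\e$ to \eqref{sample}.

The term $x_3V_3^\pm$ contributes at most $C(\lambda/\d)^2=C\e^2$.

Finally, the average of $\zeta$ on a half core equals $\zeta(x_i)$ whenever $\zeta$ is affine. By the embedding $H^2\subset C^0$ in the plane, the two differ in general by at most $C\e\|D^2\zeta\|_{L^2(B^2_\e(x_i))}$. This contributes at most $C\e^4/\d^2\to0$, and \eqref{sample} is proved.

Let $\tilde\zeta$ be the piecewise bilinear interpolant of $\zeta$ on the lattice $\e\Zb^2$. The standard interpolation estimate gives $\zeta-\tilde\zeta=O_2(\e^2/\d)$, and convexity gives $\int_{\o'}|\tilde\zeta|^2\le\e^2\sum_i|\zeta(x_i)|^2$. Hence
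\begin{equation}\label{sample2}
\|z_j\|_{L^2(\o')}\le\Big(\e^2\sum_i|z^i|^2\Big)^{1/2}+o(1).
\end{equation}

By (W4), $W\ge(1-\eta)g-C_\eta$ for every $\eta\in(0,1)$. We rescale each core by $r$ and apply Lemma \ref{free} with $N=\lambda/r\to+\infty$. This yields
\[
\frac1{\d^3}\int_{\O''}W(Du)\,dx\ge\frac{1-\eta}{1+\eta}\,c_W\frac r{\d\e^2}\,\e^2\sum_i|z^i|^2-C_\eta\frac{\lambda^3}{\d^3\e^2}.
\]
The last term equals $C_\eta\e$. In particular $\e^2\sum_i|z^i|^2$ is bounded, and \eqref{weldbound} follows from \eqref{sample2} because $\eta$ is arbitrary.
\end{proof}

\section{Corrugations and the slip energy density}\label{s:corr}

On the scale $\sqrt\d$ each layer behaves as a shallow shell. In this section we bound the corresponding cell problem from above by $f$. We fix $k>0$, $\Lambda\ge0$ and $A\in\Sym$ with $\det A=0$. The matrix $A$ stands for the curvature of the limit surface.

A \emph{pattern} $\pi$ consists of smooth maps $p^\pm:\Rb^2\to\Rb^2$ and $\phi^\pm:\Rb^2\to\Rb$, periodic with respect to a common lattice, such that $[\phi]:=\phi^+-\phi^-\ge0$. Let
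\[
\G_A(p,\phi):=Ep-\phi A+\tfrac12D\phi\otimes D\phi .
\]
For a pair $M=(M^+,M^-)$ of symmetric matrices we define
\[
\mathcal E(A,M,\pi):=\Big\langle\sum_\pm\Big(Q\big(M^\pm+\G_A(p^\pm,\phi^\pm)\big)+\frac1{12}Q(D^2\phi^\pm)\Big)+k[\phi]^2+\Lambda[\phi]\Big\rangle
\]
and $\W(M):=\inf_\pi\mathcal E(A,M,\pi)$. The term $\Lambda[\phi]$ will serve to make the mean opening of the patterns small. We abbreviate $\W(M^+,M^-)$ by $\W(M^\pm)$.

\begin{lemma}\label{convex}
{\rm(i)} We have $0\le\W(M)\le Q(M^+)+Q(M^-)$, and $\W(M^\pm+\gamma A)=\W(M)$ for all $\gamma\in\Rb$.

{\rm(ii)} For all $\xi\in\Rb^2$ and $\ell^\pm\in\Rb$, the function $\tau\mapsto\W(M^\pm+\tau\ell^\pm\xi\otimes\xi)$ is convex.
\end{lemma}

\begin{proof}
(i) Use the zero pattern for the inequality. For the equality, add the same constant to $\phi^+$ and $\phi^-$.

(ii) Let $M=\theta M_1+(1-\theta)M_2$, with $M_1^\pm-M_2^\pm=\ell^\pm\xi\otimes\xi$ and $|\xi|=1$. Let $\pi_1,\pi_2$ be patterns. Cut a square of side $L$, with one side parallel to $\xi$, into two rectangles of widths $\theta L$ and $(1-\theta)L$ in the direction $\xi$. Let $\chi_1,\chi_2$ be cut-off functions supported in these rectangles, equal to $1$ at distance $1$ from their boundaries, and with derivatives bounded independently of $L$. Let $h$ be a smooth $L$-periodic function with $|h'|\le C$, such that $h'(\xi\cdot x)=1-\theta$ where $\chi_1=1$ and $h'(\xi\cdot x)=-\theta$ where $\chi_2=1$. The periodic extensions of
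\[
\phi^\pm=\chi_1\phi_1^\pm+\chi_2\phi_2^\pm,\qquad p^\pm=\chi_1p_1^\pm+\chi_2p_2^\pm+\ell^\pm h(\xi\cdot x)\,\xi
\]
form a pattern $\pi$. In the transition zones, which fill a fraction $O(1/L)$ of the square, its energy density is bounded independently of $L$. Hence $\mathcal E(A,M,\pi)\to\theta\mathcal E(A,M_1,\pi_1)+(1-\theta)\mathcal E(A,M_2,\pi_2)$ as $L\to+\infty$.
\end{proof}

\subsection{One-dimensional profiles}

A \emph{profile} is a pair $\psi=(\psi^+,\psi^-)$ of smooth functions of one variable with a common period, such that $[\psi]:=\psi^+-\psi^-\ge0$. Its excess lengths, and its cost in a unit direction $\xi$, are
\[
\ell^\pm:=\tfrac12\av{|(\psi^\pm)'|^2},\qquad
J(\psi,\xi):=\frac{Q(\xi\otimes\xi)}{12}\av{|(\psi^+)''|^2+|(\psi^-)''|^2}+k\av{[\psi]^2}.
\]

\begin{lemma}\label{profiles}
{\rm(i)} For every $\ell\ge0$ there are profiles with $\ell^+=\ell^-=\ell$ and arbitrarily small cost.

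{\rm(ii)} For every $\eta>0$ there is $C_\eta$ with the following property. For all $\tau\in\Rb$ and $|\xi|=1$ there is a profile such that
\[
\ell^--\ell^+=\tau,\qquad\ell^++\ell^-\le C_\eta|\tau|,\qquad J(\psi,\xi)\le(1+\eta)\,\sigma(\xi)|\tau| .
\]
\end{lemma}

\begin{proof}
(i) Take $\psi^\pm(x)=2\sqrt\ell\,L\sin(x/L)$ with $L$ large.

(ii) Let $q=Q(\xi\otimes\xi)$ and $a=\sqrt{6k/q}$, so that $a\,\sigma(\xi)=2k$. Choose a smooth periodic $\vartheta\ge0$ with $\av{\vartheta^2}-\av\vartheta^2=1$ and $\av\vartheta^2\le\eta$; a sequence of narrow bumps will do. Let $h=\vartheta(\cdot/L)$, let $m$ be a periodic solution of $m''=\operatorname{sgn}(\tau)\,a\,(h-\av h)$, and put $\psi^\pm=m\pm h/2$. We may assume $\tau\neq0$. Then
\[
\ell^--\ell^+=-\av{m'h'}=\av{m''h}=\operatorname{sgn}(\tau)\,a,
\]
and
\[
J=\frac{qa^2}6+\frac q{24L^4}\av{|\vartheta''|^2}+k\big(1+\av\vartheta^2\big)\le2k(1+\eta)
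\]
for $L$ large, uniformly in $\xi$. Now multiply $\psi$ by $\sqrt{|\tau|/a}$.
\end{proof}

\subsection{Folding a corrugation around a cylinder}

The next lemma is the key to the upper bound. It says that a corrugation of large amplitude does not feel the curvature $A$ to leading order.

\begin{lemma}\label{fold}
Let $\psi$ be a profile and $|\xi|=1$. For large $K$ there are numbers $\gamma_K^\pm$, with $\gamma_K^+-\gamma_K^-=O(K)$, such that for every fixed $M$
\begin{equation}\label{foldest}
\W\big(M^\pm-K^2\ell^\pm\xi\otimes\xi-\gamma_K^\pm A\big)\le K^2J(\psi,\xi)+O(K^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: Reductions.} Suppose first that $A$ is a multiple of $\xi\otimes\xi$. Take $\phi^\pm=K\psi^\pm(\xi\cdot x)$. Then $\G_A(0,\phi^\pm)$ is a periodic function of $\xi\cdot x$ times $\xi\otimes\xi$, and its oscillating part is cancelled by a periodic $p^\pm$ parallel to $\xi$. Its mean is $K^2\ell^\pm\xi\otimes\xi-K\av{\psi^\pm}A$. So \eqref{foldest} holds with $\gamma_K^\pm=-K\av{\psi^\pm}$.

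Otherwise $A=\pm\nu\otimes\nu$, with $\nu$ and $\xi$ linearly independent. The substitution $(p^\pm,\phi^\pm,\psi^\pm,A)\mapsto(p^\mp,-\phi^\mp,-\psi^\mp,-A)$ merely exchanges the layers, so we may assume $A=\nu\otimes\nu$. Let $B$ be the matrix with rows $\nu$ and $\xi$. If $p(x)=B^T\tilde p(Bx)$ and $\phi(x)=\tilde\phi(Bx)$, then
\[
\G_A(p,\phi)=B^T\G_{e_1\otimes e_1}(\tilde p,\tilde\phi)B,\qquad D^2\phi=B^TD^2\tilde\phi\,B .
\]
Replacing $Q$ by $Q(B^T\cdot B)$, we may thus assume that $A=e_1\otimes e_1$ and $\xi=e_2$.

\smallskip
{\bf Step 2: Construction for one layer.} Fix a smooth function $\Phi$ with
\[
\Phi(\tau)=|\tau|\quad\text{for }|\tau|\ge1,\qquad\int_{-1}^1(|\Phi'|^2-1)\,d\tau=0 .
\]
To obtain it, start from a convex smoothing of $|\tau|$, for which the integral is negative, and add a suitable multiple of a bump. The function $\Xi(\tau)=\frac12\int_{-\infty}^\tau(|\Phi'|^2-1)$ is supported in $[-1,1]$, and $\Xi''=\Phi'\Phi''$.

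In this step $\psi=\psi(x_2)$ denotes one of $\psi^\pm$, and $c$ is a constant with $c-2\psi\ge2$. Put $\epsilon=K^{-1/2}$. For $|x_1|\le K$ define
\[
h=|x_1|+2\psi-c,\qquad w=\frac K2\Big(|x_1|+c+\epsilon\,\Phi(h/\epsilon)\Big),\qquad\phi=w-\frac{x_1^2}2 .
\]
Outside the \emph{creases} $\{|h|<\epsilon\}$ we have
\begin{equation}\label{max}
w=K\max\{|x_1|+\psi,\ c-\psi\}.
\end{equation}
Inside them, the two sides of \eqref{max} differ by $O(K\epsilon)$. The creases lie in a strip $\{1\le|x_1|\le C_0\}$, with $C_0$ independent of $K$.

For $|x_1|\le1$ we have $w=K(c-\psi)$. For $C_0\le|x_1|\le K$ we have $\phi=\frac12K^2-\frac12(K-|x_1|)^2+K\psi$. Hence $\phi$ extends to a smooth function that is $2K$-periodic in $x_1$ and periodic in $x_2$. The creases fill a fraction $2\epsilon/K$ of the period cell.

Outside the creases $D^2w=\pm K\psi''e_2\otimes e_2$, and inside them $|D^2w|\le CK/\epsilon$. Since $(K/\epsilon)^2\,\epsilon/K=K^{3/2}$, we get
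\begin{equation}\label{bend}
\av{Q(D^2\phi)}\le K^2Q(e_2\otimes e_2)\av{|\psi''|^2}+O(K^{3/2}).
\end{equation}

We turn to the stretching. Differentiating $w$ twice, we find
\[
\det D^2w=\frac{K^2}{2\epsilon}\,(\Phi'\Phi'')(h/\epsilon)\,\psi''=D_{11}\Theta,\qquad\Theta:=\frac{K^2\epsilon}2\,\Xi(h/\epsilon)\,\psi'' .
\]
The function $\Theta$ is supported in the creases, so
\begin{equation}\label{stretch}
\av{\Theta^2}\le C(K^2\epsilon)^2\,\epsilon/K=CK^{3/2}.
\end{equation}
The compatibility operator $S\mapsto D_{22}S_{11}+D_{11}S_{22}-2D_{12}S_{12}$ maps $\G_A(0,\phi)$ to $-\det D^2\phi-D_{22}\phi=-\det D^2w$. It therefore annihilates $\G_A(0,\phi)+\Theta\,e_2\otimes e_2$. By Fourier series, a smooth periodic field in its kernel is a constant plus the symmetrized gradient of a smooth periodic map. So there is a periodic $p$ with
\begin{equation}\label{p}
\G_A(p,\phi)=\av{\G_A(0,\phi)}-(\Theta-\av\Theta)\,e_2\otimes e_2 .
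\end{equation}

We claim that
\begin{equation}\label{mean}
\av{\G_A(0,\phi)}=\frac{K^2}2\av{|\psi'|^2}\,e_2\otimes e_2-\Big(\frac{K^2}6+\frac{Kc}2\Big)e_1\otimes e_1 .
\end{equation}
The off-diagonal entry vanishes because $\phi$ is even in $x_1$. The $(2,2)$ entry follows from $D_2\phi=K\Phi'(h/\epsilon)\psi'$ and $\int(|\Phi'|^2-1)=0$. For the $(1,1)$ entry we use the identity
\[
\tfrac12|D_1\phi|^2-\phi=\tfrac12|D_1w|^2-D_1(x_1w)+x_1^2 .
\]
On $(0,K)$ we have $D_1w=\frac K2(1+\Phi'(h/\epsilon))$, and hence
\[
\int_0^K\tfrac12|D_1w|^2dx_1=\frac K2\int_0^KD_1w\,dx_1=\frac{K^2}2(K+2\psi-c).
\]
Also $\int_0^KD_1(x_1w)\,dx_1=K^2(K+\psi)$. The integral of the identity over $(0,K)$ is thus $-K^3/6-K^2c/2$, which proves \eqref{mean}.

\smallskip
{\bf Step 3: The two layers.} Choose $c^-\ge2+2\max\psi^+$ and $c^+=c^-+\max[\psi]$. Apply Step 2 to $(\psi^\pm,c^\pm)$ to obtain $(p^\pm,\phi^\pm)$. Since $\psi^+\ge\psi^-$ and $c^+-\psi^+\ge c^--\psi^-$, the right-hand sides of \eqref{max} are ordered. Hence $[\phi]\ge-C_1\sqrt K$ for some $C_1$.

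We add $C_1\sqrt K$ to $\phi^+$. This produces a pattern, and it changes $\G_A(p^+,\phi^+)$ by $-C_1\sqrt K\,A$. Accordingly, we set
\[
\gamma_K^-=-\frac{K^2}6-\frac{Kc^-}2,\qquad\gamma_K^+=-\frac{K^2}6-\frac{Kc^+}2-C_1\sqrt K .
\]
We have $[\phi]=O(K)$ everywhere, and $[\phi]=K[\psi]+O(\sqrt K)$ outside a fraction $O(1/K)$ of the cell. Thus
\[
\av{k[\phi]^2+\Lambda[\phi]}\le kK^2\av{[\psi]^2}+O(K^{3/2}).
\]
Together with \eqref{bend}--\eqref{mean}, this gives \eqref{foldest}.
\end{proof}

\subsection{The estimate of the cell problem}

We now concentrate the corrugations of Lemma \ref{fold} on a fraction $K^{-2}$ of the plane.

\begin{proposition}\label{shorten}
For every $M$, every profile $\psi$ and every $|\xi|=1$,
\[
\W(M^\pm-\ell^\pm\xi\otimes\xi)\le\W(M)+J(\psi,\xi).
\]
\end{proposition}

\begin{proof}
We first show that $\Psi(\tau):=\W(M^+,M^--\tau A)$ is Lipschitz, with a constant independent of $M$. This is trivial if $A=0$, so let $A=a\,\nu\otimes\nu$ with $a\ne0$ and $|\nu|=1$. By Lemma \ref{convex}(ii), $\Psi$ is convex. Fix two profiles with $\ell^--\ell^+=1$ and $\ell^--\ell^+=-1$, and let $J_0$ be the larger of their costs in the direction $\nu$. Lemma \ref{fold} in this direction and Lemma \ref{convex}(i) give
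\[
\Psi\big(\pm K^2/a+O(K)\big)\le K^2J_0+O(K^{3/2}).
\]
Letting $K\to+\infty$, we see that the convex function $\Psi$ has slopes bounded by $|a|J_0$.

Now let $\psi$ and $\xi$ be arbitrary. By the Lipschitz bound and Lemma \ref{convex}(i), dropping the terms $\gamma_K^\pm A$ changes the left-hand side of \eqref{foldest} by $O(K)$. Hence, by Lemma \ref{convex}(ii),
\begin{align*}
\W(M^\pm-\ell^\pm\xi\otimes\xi)&\le(1-K^{-2})\,\W(M)+K^{-2}\,\W(M^\pm-K^2\ell^\pm\xi\otimes\xi)\\
&\le\W(M)+J(\psi,\xi)+O(K^{-1/2}).
\end{align*}
It remains to let $K\to+\infty$.
\end{proof}

\begin{proposition}\label{cell}
For all $\eta,m>0$ there is $\beta\ge0$, independent of $A$ and $\Lambda$, such that
\[
\W\big(\pm\tfrac12P-\beta I\big)\le f(P)+\eta\qquad\text{for all }P\in\Sym\text{ with }|P|\le m.
\]
\end{proposition}

\begin{proof}
Let $T$ be optimal in \eqref{f}, and let $T=\sum_l\tau_l\xi_l\otimes\xi_l$ be optimal in \eqref{finf}. Since $f^\infty(T)\le f(P)$, the sum $\sum_l|\tau_l|$ is bounded in terms of $m$. By Lemma \ref{profiles}(ii) there are profiles with $\ell_l^--\ell_l^+=\tau_l$ and total cost at most $f^\infty(T)+\eta$, such that the matrices $T^\pm:=\sum_l\ell_l^\pm\xi_l\otimes\xi_l$ have norm at most some $\beta=\beta(\eta,m)$. Then $T^--T^+=T$, and $T^0:=\beta I-\frac12(T^++T^-)$ is positive semidefinite. We have
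\[
\pm\tfrac12P-\beta I=\pm\tfrac12(P-T)-T^\pm-T^0 .
\]
Apply Proposition \ref{shorten} to each of the above profiles. Apply it also in the two eigendirections of $T^0$, with the profiles of Lemma \ref{profiles}(i), whose cost is arbitrarily small. This gives
\[
\W\big(\pm\tfrac12P-\beta I\big)\le\W\big(\pm\tfrac12(P-T)\big)+f^\infty(T)+\eta\le\tfrac12Q(P-T)+f^\infty(T)+\eta .\qedhere
\]
\end{proof}

\section{$\Gamma$-convergence result}\label{s:proof}

\subsection{Compactness and the liminf inequality}\label{ss:liminf}

Let $\sup_j\F_j(u_j)<+\infty$. We may assume that $\F_j(u_j)$ converges, and we pass to subsequences freely.

\smallskip
{\bf Step 1: Compactness.} By (A), $V^\pm$ converge weakly in $H^1(\o)$ and strongly in $L^2(\o)$ to $SO(3)$-valued maps, and $DY^\pm-\overline V^\pm\to0$ in $L^2(\o)$. After adding a constant to $u_j$, we therefore have $Y^+\to y$ in $H^1(\o)$ with $y\in\Iso$, and $V_3^+\to n$ in $L^2(\o)$.

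By Proposition \ref{weld}, $z_j\rightharpoonup z$ in $L^2_{\rm loc}(\o)$ with $z\in L^2(\o)$, and $Y^+-Y^-\to0$ in $L^2_{\rm loc}(\o)$. Hence also $Y^-\to y$ in $H^1(\o)$ and $V_3^-\to n$. The Poincar\'e inequality in $x_3$ now gives $u_j\to(y,z)$. If $u_j$ converges to begin with, no constant is needed.

Suppose that the $u_j$ satisfy \eqref{nonint}. The mean fibre in \eqref{nonint} converges to $n$ strongly in $L^2$, and the area of the excluded discs tends to $0$. Passing to the limit, we get $d\ge0$.

\smallskip
{\bf Step 2: The plastic strain.} Put
\[
m_j=\tfrac12(Y_\e^++Y_\e^-),\qquad Z_j=\frac{Y_\e^+-Y_\e^-}\d,\qquad\Delta_j=\Sigma_\e^+-\Sigma_\e^- .
\]
Subtracting the identities \eqref{metric} for the two layers, we obtain $\sym(Dm_j^TDZ_j)=\Delta_j+o_1(1)$, that is,
\begin{equation}\label{key}
E(Dm_j^TZ_j)-Z_j\cdot D^2m_j=\Delta_j+o_1(1).
\end{equation}
By \eqref{moll}, $v_j:=m_j-y\rightharpoonup0$ in $H^2_{\rm loc}$. By \eqref{Zz}, $Z_j=z+n+w_j+o_2(1)$, where $w_j:=z_j-z\rightharpoonup0$ in $L^2_{\rm loc}$. We may assume that $\Delta_j\rightharpoonup\Delta$ in $L^2_{\rm loc}$ and that, locally in the sense of measures,
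\[
w_j\cdot D^2v_j\overset*\rightharpoonup T,\qquad\tfrac16Q(D^2v_j)+k|w_j|^2\overset*\rightharpoonup\mu .
\]
Since $Dm_j\to Dy$ strongly in $L^2_{\rm loc}$ and $(z+n)\cdot D^2y=(1+d)\II$, the limit of \eqref{key} in distributions is
\begin{equation}\label{split}
Es-(1+d)\II=\Delta+T .
\end{equation}

\smallskip
{\bf Step 3: The energy.} Add \eqref{layerbound} for the two layers to \eqref{weldbound}. The parallelogram identity gives
\[
\F_j(u_j)\ge\int_{\o'}\Big(\tfrac12Q(\Delta_j)+\tfrac16Q(D^2m_j)+k|z_j|^2\Big)dx_\alpha-o(1).
\]
We expand the last two terms around $y$ and $z$; the mixed terms vanish in the limit. Letting $j\to+\infty$ and then $\o'\uparrow\o$, we get
\begin{equation}\label{lb}
\lim_j\F_j(u_j)\ge\int_\o\Big(\tfrac12Q(\Delta)+\tfrac16Q(\II)+k|z|^2\Big)dx_\alpha+\mu(\o).
\end{equation}

To compare $T$ with $\mu$, let $S\in\mathcal K$ and $\varphi\in C_c^\infty(\o)$. By the definition of $\sigma$,
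\[
|S\xi\cdot\xi|\,ab\le\tfrac16Q(\xi\otimes\xi)\,a^2+kb^2\qquad\text{for all }\xi\in\Rb^2\text{ and }a,b\ge0 .
\]
Applied to the Fourier transforms of $\varphi v_j$ and $\varphi w_j$, this inequality and Plancherel's theorem give
\[
\int\varphi w_j\cdot\big(S:D^2(\varphi v_j)\big)\,dx_\alpha\le\int\Big(\tfrac16Q\big(D^2(\varphi v_j)\big)+k|\varphi w_j|^2\Big)dx_\alpha .
\]
Since $D^2(\varphi v_j)-\varphi D^2v_j\to0$ in $L^2$, we deduce that $S:T\le\mu$ as measures. The set $\mathcal K$ is a neighbourhood of $0$, so $|T|\le C\mu$. Letting $S$ run through a countable dense subset of $\mathcal K$, we find $f^\infty(dT/d\mu)\le1$ $\mu$-a.e.

By \eqref{split} it follows that $s\in BD(\o)$, and by \eqref{f} that
\[
\int_\o f\big(Es-(1+d)\II\big)\le\int_\o\tfrac12Q(\Delta)\,dx_\alpha+\mu(\o).
\]
With \eqref{lb}, this gives $\lim_j\F_j(u_j)\ge\F^{(R)}(y,z)$. We have proved Theorem \ref{main}(i), and the liminf inequalities in (ii) and (iii).

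\subsection{The limsup inequality}\label{ss:limsup}

By Proposition \ref{weld}, $[u_j]/\d_j$ is bounded in $L^2_{\rm loc}$ along any sequence with bounded energy. For such sequences, its weak convergence can be tested against a fixed countable family of functions in $C_c^\infty(\o)$. So we may use diagonal arguments, and the $\Gamma$-limsup is lower semicontinuous when $y$ converges in $L^2$ and $z$ converges in $L^1$.

\smallskip
{\bf Step 1: Reduction to smooth data.} Let $\F^{(R)}(y,z)<+\infty$. Keep $(s,d)$ fixed, approximate $y$ by smooth $y_l$ as in (C), and put $z_l=Dy_l\,s+d\,n_l$. Then $z_l\to z$ in $L^2$ and $(1+d)\II_l\to(1+d)\II$ in $L^1$. Since $f$ is Lipschitz, the energies converge.

Next, dilate $s$ about a point of the convex set $\o$ by a factor $\tau>1$, so that $Es$ is dilated without change of amplitude, and mollify. By Jensen's inequality, the same operations increase $\int f(Es-(1+d)\II)$ by at most a factor $\tau^2$. They change $(1+d)\II$ by an amount that is small in $L^1$, and $s$ by an amount that is small in $L^2$, when $\tau$ is close to $1$ and the mollification is fine. Finally, approximate $d$ in $L^2$ by smooth functions, which we take strictly positive if $d\ge0$.

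We may thus assume that $y,s,d\in C^\infty(\overline\o)$ and, for the proof of (iii), that $\min d>0$.

\smallskip
{\bf Step 2: Choice of the patterns.} Fix $\eta\in(0,1)$ and let $P=Es-(1+d)\II$. Take $\beta$ from Proposition \ref{cell} with $m=1+\max|P|$, and put
\[
M^\pm=\pm\tfrac12P-\beta I,\qquad\Lambda=2k\max|d|+1/\eta .
\]
By Proposition \ref{cell} and continuity, each point of $\overline\o$ has a neighbourhood on which a single pattern $\pi$ satisfies $\mathcal E(\II,M,\pi)\le f(P)+2\eta$. By compactness, there are finitely many disjoint open sets $\o^l$, covering $\o$ up to a null set, and patterns $\pi_l$ satisfying this inequality on $\o^l$.

Take $\chi_l\in C_c^\infty(\o^l;[0,1])$ and define
\[
p^\pm(x_\alpha,X)=\sum_l\chi_l(x_\alpha)\,p_l^\pm(X),\qquad\phi^\pm(x_\alpha,X)=\sum_l\chi_l(x_\alpha)\,\phi_l^\pm(X).
\]
For each $x_\alpha$ these functions of $X$ form a pattern $\pi(x_\alpha)$, whose energy is bounded independently of the choice of the $\chi_l$. If the $\chi_l$ equal $1$ outside sets of sufficiently small measure, then
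\begin{equation}\label{patterns}
\int_\o\mathcal E\big(\II,M,\pi(x_\alpha)\big)\,dx_\alpha\le\int_\o f(P)\,dx_\alpha+3\eta|\o| .
\end{equation}

\smallskip
{\bf Step 3: Deformation of the layers.} Functions of $(x_\alpha,X)$ are now evaluated at $X=x_\alpha/\sqrt\d$, and $\G_\II$ acts in the variable $X$. All error terms are uniform. Put $a^\pm=\pm\frac12s-\beta x_\alpha$. We prescribe the images of the two faces of the interface:
\begin{equation}\label{faces}
y_j^\pm=y+\d\Big(Dy\,a^\pm+\big(\pm\tfrac12d+\phi^\pm\big)n\Big)+\d^{3/2}Dy\big(p^\pm\pm\tfrac12D_X\phi^\pm\big).
\end{equation}
Let $n_j^\pm=n+O(\sqrt\d)$ be their unit normals. We have $Dy_j^\pm=Dy+\sqrt\d\,n\otimes D_X\phi^\pm+O(\d)$. Using $Dy^Tn=0$, $Dy^TD^2y=0$ and $Dy^TDn=-\II$, we compute
\begin{align*}
\frac1{2\d}\big((Dy_j^\pm)^TDy_j^\pm-I\big)&=Ea^\pm\mp\tfrac12d\,\II+\G_\II(p^\pm,\phi^\pm)\pm\tfrac12D_X^2\phi^\pm+O(\sqrt\d),\\
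(Dy_j^\pm)^TDn_j^\pm=-n_j^\pm\cdot D^2y_j^\pm&=-\big(\II+D_X^2\phi^\pm\big)+O(\sqrt\d).
\end{align*}
Recall that $t=x_3/\d\mp\frac12$, and define on each layer
\[
\Gamma^\pm=M^\pm+\G_\II(p^\pm,\phi^\pm)-t\big(\II+D_X^2\phi^\pm\big),\qquad
v_j=y_j^\pm+x_3n_j^\pm+\d\,(Dy|n)\int_0^{x_3}\mathcal L\Gamma^\pm\,dx_3' .
\]
The in-plane derivatives of the last term are $O(\d^{3/2})$. Hence $\det Dv_j>0$ and
\[
Dv_j^TDv_j=I+2\d\sym\big(\Gamma^\pm+\mathcal L\Gamma^\pm\otimes e_3\big)+O(\d^{3/2}).
\]
By (W1) and (W3), $\d^{-2}W(Dv_j)=Q(\Gamma^\pm)+o(1)$.

The rescaled jump $\tilde z_j:=[v_j]/\d=(y_j^+-y_j^-)/\d$ satisfies
\begin{equation}\label{jump}
\tilde z_j=z+[\phi]\,n+O(\sqrt\d),\qquad|\tilde z_j|\le C,\qquad|D\tilde z_j|\le C/\sqrt\d .
\end{equation}
In particular $\tilde z_j\rightharpoonup z+\av{[\phi]}n$. We integrate in $t$ and average in $X$, noting that $\av{D_X^2\phi^\pm}=0$ and $2kd\,[\phi]\le(\Lambda-1/\eta)[\phi]$. With \eqref{patterns} we obtain
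\begin{equation}\label{ub}
\lim_j\Big(\frac1{\d^3}\int W(Dv_j)\,dx+k\int_\o|\tilde z_j|^2dx_\alpha\Big)+\frac1\eta\int_\o\av{[\phi]}\,dx_\alpha\le\F^{(R)}(y,z)+3\eta|\o|,
\end{equation}
where the first integral extends over the two layers.

\smallskip
{\bf Step 4: Closing the connecting zones.} Fix $\eta'>0$. Let $\zeta$ be admissible for $e_3$, with $\int g(D\zeta)\le c_W+\eta'$. The map $\zeta_0:=\zeta-e_3\chi_{\{x_3>0\}}$ is supported in a ball $B_N$, $N\ge2$, and its jump on the unit disc is $-e_3$. Let $\theta:=\theta_0\chi_{\{x_3>0\}}$, where $\theta_0\in C_c^\infty(B_2)$ and $\theta_0=1$ on $B_1$.

For each $i$ such that $B^2_r(x_i)$ meets $\o$, choose a point $\hat x_i$ in the intersection. Write $z^i:=\tilde z_j(\hat x_i)=|z^i|\,U^ie_3$ with $U^i\in SO(3)$, and set
\[
u_j=v_j+\d\sum_i\bigg(|z^i|\,U^i\zeta_0\Big(\frac{x-(x_i,0)}r\Big)-\theta\Big(\frac{x-(x_i,0)}r\Big)\big(\tilde z_j(x_\alpha)-z^i\big)\bigg).
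\]
For large $j$ the terms of the sum have disjoint supports, contained in the cores. By construction $[u_j]=0$ on $\o_j$, so $u_j\in H^1(\O_j;\Rb^3)$. Moreover $\|[u_j]/\d-\tilde z_j\|_{L^2(\o)}\le Cr/\e$, and $u_j\to(y,z+\av{[\phi]}n)$.

In the ball $B_{Nr}(x_i,0)$ we have, by \eqref{jump},
\[
Du_j=\frac\d r\,|z^i|\,U^iD\zeta\Big(\frac{x-(x_i,0)}r\Big)+O(1).
\]
By (W4) and the continuity of $g$, the inequality $W(F+F')\le(1+\eta')g(F)+C_{\eta'}$ holds for all $F$ and all $F'$ in a fixed bounded set. Therefore
\begin{equation}\label{close}
\F_j(u_j)\le\frac1{\d^3}\int W(Dv_j)\,dx+(1+\eta')(c_W+\eta')\frac r{\d\e^2}\,\e^2\sum_i|z^i|^2+C\frac{r^3}{\d^3\e^2},
\end{equation}
with $C$ depending on $\eta$ and $\eta'$. The last term tends to $0$. Since $\e\ll\sqrt\d$, \eqref{jump} gives $\e^2\sum_i|z^i|^2=\int_\o|\tilde z_j|^2+o(1)$.

We combine \eqref{ub} and \eqref{close} and let $\eta'\to0$. The $\Gamma$-limsup at $(y,z+\av{[\phi]}n)$ is then at most $\F^{(R)}(y,z)+3\eta|\o|$. By \eqref{ub} we also have $\|\av{[\phi]}\|_{L^1(\o)}\le C\eta$, with $C$ independent of $\eta$. Letting $\eta\to0$ proves the limsup inequality in (ii).

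Finally, suppose that $\min d>0$. Outside the discs excluded in \eqref{nonint} we have $u_j=v_j$, and the mean fibre equals $n+O(\sqrt\d)$. By \eqref{jump}, the left-hand side of \eqref{nonint} equals $\d\,(d+[\phi]+O(\sqrt\d))$ there. This is positive for large $j$, because $[\phi]\ge0$. So the same sequences prove (iii), and the proof of Theorem \ref{main} is complete.\hfill$\Box$

\subsection{Proof of Theorem \ref{other}}

By (B), the $\Gamma$-liminf is always $+\infty$ outside $\Iso$, and at least $\frac16\int_\o Q(\II)$ on $\Iso$. By (C), it suffices to prove the upper bounds for smooth $y$.

\smallskip
(i) Let $u_j\to y$ with bounded energy, and let $R<+\infty$ be arbitrary. For large $j$, the map $u_j$ is also admissible for the sieve with the smaller radius $R\d_j\e_j^2$. By Theorem \ref{main}, along a subsequence realizing the lower limit of the energies, $[u_j]/\d_j$ converges to some $z$, and this lower limit is at least $\F^{(R)}(y,z)$ for every $R$. As $R\to+\infty$ we have $k\to+\infty$ and $f\uparrow\frac12Q$. Hence $z=0$, and the lower limit is at least $\frac23\int_\o Q(\II)$.

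For the upper bound, use Step 3 of Section \ref{ss:limsup} with $z=0$, $\beta=0$ and the zero pattern. Then $[v_j]=0$, and $\Gamma^\pm=-(x_3/\d)\II$ gives the energy $\frac23\int_\o Q(\II)$.

\smallskip
(ii) Steps 2 and 3 of Section \ref{ss:limsup} involve neither $\e_j$ nor $r_j$. We apply them with $z=0$ and an auxiliary $k>0$. Since $f(\II)\le f^\infty(\II)\le C\sqrt k\,|\II|$, we obtain maps $v_j\to y$ with
\begin{equation}\label{slide}
\limsup_j\frac1{\d^3}\int W(Dv_j)\,dx\le\frac16\int_\o Q(\II)\,dx_\alpha+C(\sqrt k+\eta).
\end{equation}
We close the connecting zones as in Step 4. Since $\tilde z_j$ is bounded and $r\ll\d\e^2$, the last two terms of \eqref{close} tend to $0$. It remains to let $k,\eta\to0$.

\smallskip
(iii) Let $\tilde\o_j$ be the $\sqrt\d$-neighbourhood of $\o_j$. Choose a smooth function $\chi_j$ with values in $[0,1]$, vanishing near $\o_j$, equal to $1$ outside $\tilde\o_j$, and with $|D^l\chi_j|\le C_l\d^{-l/2}$ for all $l$. As a function of $X$, it has derivatives bounded uniformly in $j$.

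In the construction leading to \eqref{slide}, replace $p^\pm$ and $\phi^\pm$ by $\chi_jp^\pm$ and $\chi_j\phi^\pm$. The expansions of Step 3 remain valid. The strains $\Gamma^\pm$ stay bounded, and they are unchanged outside $\tilde\o_j$. Since $|\o\cap\tilde\o_j|\to0$, the estimate \eqref{slide} still holds. On $\o_j$, formula \eqref{faces} gives $y_j^+=y_j^-$, so $v_j\in H^1(\O_j;\Rb^3)$. We conclude by letting $k,\eta\to0$.\hfill$\Box$

\section{Conclusions}

In three-dimensional elasticity, a sieve of critical size affects the bending energy in two ways. It produces an interfacial energy of capacitary type, as it does for membranes. It also sets a yield stress, proportional to the square root of the capacity density, beyond which the layers relieve their mismatch by buckling. The second effect does not depend on the welds being discrete. If the sieve is replaced by an adhesive with energy $k\int_\o|[u]/\d|^2dx_\alpha$, the same proof gives the limit \eqref{limit}: one mollifies on any scale between $\d$ and $\sqrt\d$, and omits \eqref{weldbound} and Step 4 of Section \ref{ss:limsup}.

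For $\d\ll\e$ and $r\ll\e$, Theorems \ref{main} and \ref{other} cover, up to subsequences, all relative scalings except one: $\e\sim\sqrt\d$ with $R>0$. There the buckling length is comparable with the period, and we do not know the limit. We have also not addressed global injectivity, of which \eqref{nonint} is only a local substitute, nor stored energies that blow up as $\det Du\to0$.

\end{document}
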